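\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dou}{Dou}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ob}{ob}
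\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Kuranishi spaces for deformations along subsheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $f:Y\to X$ be a morphism of arbitrary complex spaces with compact source,
  and let $\sF\subseteq T_X$ be a coherent, Lie-closed subsheaf. We show that the
  deformations of $f$ along $\sF$ are represented by an analytic subgerm of
  $\Hom(Y,X)$, which is the zero space of a holomorphic map
  $H^0(Y,\sF_f)\to H^1(Y,\sF_f)$. Here $\sF_f$ is the sheaf of infinitesimal
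  deformations induced by $\sF$. These germs glue to a decomposition of
  $\Hom(Y,X)$ into leaves.

  We deduce this from a theorem on deformations of compact subspaces along
  sheaves of Lie algebras. The results extend those of Miyaoka,
  Kebekus--Kousidis--Lohmann and J\"order--Kebekus. An example shows that
  convergence fails for general sheaves of Lie algebras, even in the absence of
  obstructions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Consider a holomorphic map $f:Y\to X$ with compact source, and a subsheaf
$\sF\subseteq T_X$ that is \emph{Lie-closed}, that is, stable under the Lie
bracket. We study the deformations of $f$ that move $Y$ in the directions
prescribed by $\sF$. If $\sF$ is coherent and $g:Z\to X$ is any morphism, put
$$
T_g:=\mathscr{H}om(g^*\Omega_X,\sO_Z)\quad\text{and}\quad
\sF_g:=\Image(g^*\sF\to T_g).
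$$
For smooth $X$ we have $T_g=g^*T_X$. Our starting point is the following result
of Kebekus, Kousidis and Lohmann; see Remark~\ref{rem:wording} for the wording.

\begin{thm}[{\cite[Thm.~1.5]{KKL}}]\label{thm:KKL}
  Let $X$ and $Y$ be manifolds, with $Y$ compact, and let $\sF$ be coherent and
  Lie-closed. If $H^1(Y,\sF_f)=0$, then every $\sigma\in H^0(Y,\sF_f)$ is the
  initial velocity of a deformation $F:\Delta\times Y\to X$ over a disk whose
  velocity at each time $t$ lies in $H^0(Y,\sF_{F_t})$.
\end{thm}

This theorem produces one arc at a time, and gives no information when
$H^1(Y,\sF_f)\neq0$. For regular foliations more is known: there is a space of
deformations along $\sF$, and Miyaoka estimated its dimension when $Y$ is a curve,
\cite[Sect.~6]{Miy}, \cite[Sect.~3]{Dru}. For general $\sF$, a parameter space is
constructed in \cite[Cor.~5.6]{KKL}, but it only constrains the motion of
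individual points of $Y$, and its tangent space can be larger than
$H^0(Y,\sF_f)$.

J\"order and Kebekus \cite{JK} extended the existence of arcs to inclusions of
reduced subspaces into manifolds and to sheaves of Lie algebras that are not
$\sO_X$-modules. They require vanishing of $H^1$ only for a smaller ``obstruction
sheaf''. To relate the resulting arc to $\sF$, they take a suitable subspace of
$\Hom(Y,X)$ as given.

We construct the space of deformations along $\sF$ and determine its local
structure. No smoothness, reducedness or vanishing is assumed.

\subsection{Main result}

Given germs $D_1,\dots,D_r$ of vector fields at a point of $X$, write
$\Psi(p,\cdot)$ for the time-one flow of $\sum p_iD_i$, where $p\in\C^r$ is small.

\begin{defn}\label{def:maps}
  A deformation $F:S\times Y\to X$ of $f$ over a germ $(S,0)$ is \emph{along
  $\sF$} if near every point $(0,y)$ it can be written as
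  $$
  F(s,z)=\Psi\bigl(a(s,z),f(z)\bigr),
  $$
  with germs $D_1,\dots,D_r$ of sections of $\sF$ at $f(y)$ and functions
  $a_1,\dots,a_r\in\fm_S\cdot\sO_{S\times Y,(0,y)}$.
\end{defn}

\begin{thm}[Deformations of morphisms]\label{thm:maps}
  Let $f:Y\to X$ be a morphism of complex spaces, with $Y$ compact, and let
  $\sF\subseteq T_X$ be coherent and Lie-closed. There is a closed subgerm
  $H_f\subseteq(\Hom(Y,X),f)$ with the following properties.
  \begin{enumerate}
  \item A deformation $F$ of $f$ over any germ is along $\sF$ if and only if its
    classifying map factors via $H_f$. Over the germ of a disk, this holds if and
    only if $\partial F/\partial t$ is a section of $\sF_F$.
  \item The Zariski tangent space of $H_f$ is $H^0(Y,\sF_f)$. There is a
    holomorphic map germ
    $$
    \kappa:\bigl(H^0(Y,\sF_f),0\bigr)\to\bigl(H^1(Y,\sF_f),0\bigr),
    \qquad d\kappa(0)=0,
    $$
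    such that $H_f\cong\kappa^{-1}(0)$ as germs of complex spaces. In particular,
    each irreducible component of $H_f$ has dimension at least
    $h^0(Y,\sF_f)-h^1(Y,\sF_f)$, and $H_f$ is smooth if $H^1(Y,\sF_f)=0$.
  \item A small representative of $H_f$ has germ $H_g$ at each of its points $g$.
  \end{enumerate}
\end{thm}

By (3), the germs glue to a complex space $\Hom_{\sF}(Y,X)$, in general with
uncountably many components. Its map to $\Hom(Y,X)$ is bijective and is locally on
the source an embedding. One may think of the connected components as the leaves
of $\sF$ in $\Hom(Y,X)$.

\begin{cor}[Dimension estimate for curves]\label{cor:curves}
  In Theorem~\ref{thm:maps}, let $Y$ be a smooth connected curve of genus $g$,
  let $B$ be an effective divisor on $Y$, and let $r$ be the rank of $\sF_f$. The
  deformations of $f$ along $\sF$ that fix $f|_B$ form a germ of dimension at
  least
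  $$
  \deg\sF_f+r\cdot(1-g-\deg B).
  $$
\end{cor}

For regular foliations this is Miyaoka's estimate. Here the curve may meet, or lie
in, the singular loci of $X$ and of $\sF$.

\subsection{Subspaces and sheaves of Lie algebras}\label{ssec:general}

We prove a more general statement. Let $Y\subseteq X$ be a compact subspace of a
complex space, with ideal $\sI$ and normal sheaf
$\sN=\mathscr{H}om(\sI,\sO_Y)$. Let $\sF\subseteq T_X$ be any Lie-closed sheaf of
complex vector spaces. A vector field $D$ defines a normal field
$\rho(D):h\mapsto D(h)|_Y$. We view the following as sheaves on $Y$:
$$
\sN_\sF:=\rho(\sF)\subseteq\sN,\qquad \sK:=\ker(\rho|_\sF).
$$
The sheaf $\sK$ consists of the fields in $\sF$ that preserve $\sI$, so it is
Lie-closed.

\begin{defn}\label{def:sub}
  An embedded deformation of $Y$ over an Artin algebra $A$, with ideal
  $\sI_A\subseteq\sO_X\otimes A$, is \emph{along $\sF$} if near each point of $Y$
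  we have $\sI_A=e^\xi(\sI\otimes A)$ for a section $\xi$ of $\sF\otimes\fm_A$. A
  deformation over a germ is along $\sF$ if this holds over all infinitesimal
  neighborhoods of the base point.
\end{defn}

\begin{defn}
  Let $\overline{\sN}_\sF\subseteq\sN$ be the sheaf of sections $\nu$ with the
  following property: for every point $y$ in the domain of $\nu$ and every $k$,
  there is a germ $D$ of a section of $\sF$ at $y$ such that $\nu-\rho(D)$ takes
  values in $\fm_{Y,y}^k$. We call $\sF$ \emph{closed along $Y$} if
  $\overline{\sN}_\sF=\sN_\sF$.
\end{defn}

Every sheaf of $\sO_X$-modules is closed along $Y$, by Lemma~\ref{lem:closed}.
Another example is the sheaf of locally Hamiltonian fields along a Lagrangian
submanifold, where $\sN_\sF$ is the sheaf of closed $1$-forms.

Following \cite{JK}, we call a sheaf of vector spaces $\sG$ an \emph{obstruction
sheaf} if $\rho([\sF,\sK])\subseteq\sG\subseteq\sN_\sF$. One may always take
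$\sG=\sN_\sF$.

\begin{thm}[Deformations of subspaces]\label{thm:sub}
  In this setting, let $\sG$ be an obstruction sheaf, and let $b$ be the rank of
  $H^1(Y,\sG)\to H^1(Y,\sN_\sF)$. There is a canonical closed subgerm $H$ of the
  Douady space $(\Dou(X),[Y])$, independent of $\sG$, with the following
  properties.
  \begin{enumerate}
  \item All deformations along $\sF$ factor via $H$. The tangent space of $H$ is
    $H^0(Y,\overline{\sN}_\sF)$, and $\dim H\geq h^0(Y,\sN_\sF)-b$. If $b=0$, then
    every element of $H^0(Y,\sN_\sF)$ is the initial velocity of a holomorphic arc
    in $H$.
  \item Assume that $\sF$ is closed along $Y$. Then a deformation factors via $H$
    if and only if it is along $\sF$. We have $H\cong\kappa^{-1}(0)$ for a
    holomorphic germ $\kappa$ from $H^0(Y,\sN_\sF)$ to a finite-dimensional
    subspace of $H^1(Y,\sN_\sF)$, with $\kappa(0)=0$ and $d\kappa(0)=0$. Each
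    irreducible component of $H$ has dimension at least $h^0(Y,\sN_\sF)-b$, and
    $H$ is smooth if $b=0$.
  \item Assume that $\sF$ is a coherent $\sO_X$-module. Then the family over $H$
    is locally trivialized by convergent flows of $\sF$, in the sense of
    Proposition~\ref{prop:conv}. At each of its points $s$, a small representative
    of $H$ agrees with the germ attached to the subspace $Y_s$.
  \end{enumerate}
\end{thm}

Applied to the graph of an inclusion and to the sheaf-theoretic inverse image of
$\sF$, Item~(1) contains the existence theorem of \cite{JK}, with the hypothesis
$H^1(Y,\sG)=0$ weakened to $b=0$.

\subsection{The hypotheses}

Closedness cannot be dropped from Theorem~\ref{thm:sub}(2). In
Example~\ref{ex:div} we have $h^0(\sN_\sF)=1$ and $h^1(\sN_\sF)=0$, and yet every
holomorphic arc along $\sF$ is constant. The bracket condition cannot be dropped
from Theorem~\ref{thm:KKL} either, by Example~\ref{ex:bracket}. It is, however,
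unnecessary for subbundles, and more generally in the following case.

\begin{thm}[Deformations without the bracket condition]\label{thm:nobracket}
  Let $f:Y\to X$ be a morphism from a compact complex space to a manifold. Let
  $\sF\subseteq T_X$ be any coherent subsheaf such that $f^*\sF\to f^*T_X$ is
  injective. If $H^1(Y,\sF_f)=0$, then every $\sigma\in H^0(Y,\sF_f)$ is the
  initial velocity of a deformation $F$ over a disk for which
  $\partial F/\partial t$ is a section of $\sF_F$.
\end{thm}

\subsection{Outline of the paper}

Section~\ref{sec:formal} develops the formal theory. Section~\ref{sec:strategy}
explains our approach to convergence, which is carried out in
Section~\ref{sec:fat}. Section~\ref{sec:flows} treats coherent sheaves. The proofs
of the main results are assembled in Section~\ref{sec:proof}, and the hypotheses
are discussed in Section~\ref{sec:hyp}.

\subsection{Related work}

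When $Y$ is a point, $H$ is the leaf given by Nagano's theorem \cite{Nag}. The
case $\sF=T_X$ of Theorem~\ref{thm:sub} belongs to the theory of locally trivial
deformations of Flenner and Kosarew \cite{FK}. Their work and that of Hauser and
M\"uller \cite{HM} are models for proving that a triviality locus is analytic.
Tangential foliations on spaces of free rational curves appear in \cite{LPT}.

The formal arguments adapt known ideas. For deformations governed by a pair of Lie
algebras, see Manetti \cite{Man}. Lemma~\ref{lem:curv} is in the spirit of the
$T^1$-lifting method, and the use of curvilinear obstructions to bound dimensions
goes back to Ran and Kawamata, see \cite{Kaw}. The graph construction is taken
from \cite{KKL}. The maps $\psi_a$ of Section~\ref{sec:flows} are those used by
Androulidakis and Skandalis \cite{AS} for smooth singular foliations.

\section{Infinitesimal deformations along subsheaves}\label{sec:formal}

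Throughout Sections~\ref{sec:formal}--\ref{sec:flows} we work in the setting of
Section~\ref{ssec:general}.

\subsection{Conventions and standard facts}

Complex spaces are Hausdorff and possibly non-reduced. Artin algebras are local,
with residue field $\C$. A \emph{small extension} is a surjection $B\to A$ of
Artin algebras whose kernel $J$ satisfies $\fm_BJ=0$.

By \cite{Dou}, the functor of flat proper families of subspaces of $X$ is
represented by a complex space $\Dou(X)$, and $\Hom(Y,X)$ is the open subspace of
graphs in $\Dou(Y\times X)$. We write $(M,0)$ for the germ $(\Dou(X),[Y])$.

By \emph{Krull's theorem} we mean that a submodule $E'$ of a finite module $E$
over a Noetherian local ring equals $\bigcap_k(E'+\fm^kE)$. It implies that a map
of germs factors via a closed subgerm as soon as its restrictions to all
infinitesimal neighborhoods do.

By \emph{Artin's theorem} \cite[Thm.~1.2]{Art} we mean that a formal solution of a
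system of analytic equations can be approximated to any order by convergent
solutions. Adding unknowns for the defining ideal, one obtains the same statement
over any analytic local algebra.

Vector fields on complex spaces have local flows, \cite{Kau}. For germs
$D_1,\dots,D_r$ at $y$, the map $\Psi:(\C^r\times X,(0,y))\to(X,y)$ is holomorphic
and satisfies
\begin{equation}\label{eq:lie}
  \Psi^*h=\sum_{n\geq0}\frac1{n!}\Bigl(\sum_ip_iD_i\Bigr)^nh.
\end{equation}

\begin{fact}[{cf.~\cite[Thm.~6.2]{Har}}]\label{fact:torsor}
  Let $B\to A$ be a small extension with kernel $J$. If an embedded deformation
  $\sI_A$ has a lifting $\sI_B$ on some open set, then the sections of
  $\sN\otimes J$ act simply transitively on the liftings there. The ideal
  $\nu+\sI_B$ consists of the sums $h+r$, where $h\in\sI_B$ and where
  $r\in\sO_X\otimes J$ has class $\nu(h\bmod\fm_B)$ in $\sO_Y\otimes J$.
\end{fact}

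In particular, $(1+\delta)\sI_B=\rho(\delta)+\sI_B$ for all
$\delta\in T_X\otimes J$.

\subsection{Groups of infinitesimal flows}

\begin{notation}
  When a point $y\in Y$ is fixed, we write $(R,\fn)$ for $\sO_{X,y}$, and $I$,
  $I_A$, $N$, $\fg$, $\fk$ for the stalks of $\sI$, $\sI_A$, $\sN$, $\sF$, $\sK$.
  We put
  $$
  G_A:=\exp(\fg\otimes\fm_A)\quad\text{and}\quad K_A:=\exp(\fk\otimes\fm_A).
  $$
\end{notation}

By the Baker--Campbell--Hausdorff formula, these are groups of $A$-algebra
automorphisms of $R\otimes A$. For a small extension, $G_B\to G_A$ is surjective,
with central kernel $1+\fg\otimes J$, and likewise for $K$. An element $e^\xi$
preserves $I\otimes A$ if and only if $\xi$ does. Hence $K_A$ is the stabilizer of
$I\otimes A$ in $G_A$.

\begin{lem}\label{lem:decomp}
  If $\fg=V_1+\dots+V_q$ is a sum of linear subspaces, then each element of $G_A$
  is a product $e^{v_1}\cdots e^{v_q}$ with $v_i\in V_i\otimes\fm_A$.
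\end{lem}
\begin{proof}
  Argue by induction over small extensions. A lifted decomposition is correct up
  to a central factor $1+\delta$. Write $\delta=\sum\delta_i$ with
  $\delta_i\in V_i\otimes J$, and add $\delta_i$ to $v_i$.
\end{proof}

We need two facts on derivatives. If $g=e^\eta$ depends on a parameter $t$, then
\begin{equation}\label{eq:dexp}
  g^{-1}\partial_tg=\sum_{i\geq0}\frac{(-\ad\eta)^i}{(i+1)!}\,\partial_t\eta .
\end{equation}
The second fact is a converse.

\begin{fact}[Magnus, \cite{Mag}]\label{fact:magnus}
  Let $g(\tau)$ be a polynomial family of $A$-linear operators on $R\otimes A$
  with $g(0)=1$ and $\partial_\tau g=g\xi$, where $\xi\in\fg\otimes\fm_A[\tau]$.
  Then $g(1)\in G_A$.
\end{fact}

Indeed, the Magnus expansion writes $\log g(1)$ as a sum of iterated integrals of
iterated brackets of $\xi$. The sum is finite because $\fm_A$ is nilpotent.

\subsection{Obstructions}

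\begin{lem}\label{lem:lift}
  Let $B\to A$ be a small extension, and let $I_A=g(I\otimes A)$ with $g\in G_A$.
  The liftings of $I_A$ along $\sF$ form a single orbit under
  $\rho(\fg)\otimes J$. Each of them equals $\tilde g(I\otimes B)$ for some
  $\tilde g\in G_B$ that lifts $g$.
\end{lem}
\begin{proof}
  Choose a lifting $g_1\in G_B$ of $g$. For $\delta\in\fg\otimes J$, the ideal
  $$
  g_1(1+\delta)(I\otimes B)=\rho(\delta)+g_1(I\otimes B)
  $$
  is a lifting along $\sF$. Conversely, let $g_2(I\otimes B)$ be such a lifting.
  The image of $g_1^{-1}g_2$ in $G_A$ lies in $K_A$. Therefore
  \begin{equation}\label{eq:compare}
    g_2=g_1(1+\delta)k\quad\text{with }k\in K_B,\ \delta\in\fg\otimes J,
  \end{equation}
  and we may take $\tilde g=g_1(1+\delta)$.
\end{proof}

Thus, if $\sI_A$ is along $\sF$, its local liftings along $\sF$ form a torsor
under $\sN_\sF\otimes J$. The class
$$
\ob(\sI_A,B)\in H^1(Y,\sN_\sF)\otimes J
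$$
of this torsor vanishes if and only if there is a global lifting along $\sF$. It
is compatible with morphisms of small extensions.

\begin{lem}\label{lem:curv}
  For $A=\C[t]/(t^n)$ and $B=\C[t]/(t^{n+1})$, the class $\ob(\sI_A,B)$ comes from
  $H^1(Y,\sG)\otimes J$, for every obstruction sheaf $\sG$.
\end{lem}
\begin{proof}
  Let $\pi:\sF\to\sN_\sF/\sG$ be the projection. It kills $\sK$ and $[\sK,\sF]$,
  so it is invariant under conjugation by $K_B$. For $g\in G_B$,
  Equation~\eqref{eq:dexp} allows us to define
  $$
  \theta(g):=\pi(g^{-1}\partial_tg)\in(\sN_\sF/\sG)_y\otimes A.
  $$
  For $k\in K_B$ and $D\in\fg$, the product rule gives
  $$
  \theta(gk)=\theta(g)\quad\text{and}\quad
  \theta\bigl(g(1+t^nD)\bigr)=\theta(g)+nt^{n-1}\pi(D).
  $$
  Choose local liftings $g_i(\sI\otimes B)$ of $\sI_A$ on an open cover, and let
  $t^n\nu_{ij}$ be the cocycle of their differences. By \eqref{eq:compare}, the
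  image of $n\nu_{ij}$ in $\sN_\sF/\sG$ is the coefficient of $t^{n-1}$ in
  $\theta(g_j)-\theta(g_i)$. This is a coboundary.
\end{proof}

\subsection{The formal Kuranishi space}

Let $\Def_\sF(A)$ be the set of deformations of $Y$ along $\sF$ over $A$.

\begin{prop}\label{prop:prorep}
  The functor $\Def_\sF$ is pro-represented by a quotient of
  $\widehat{\sO}_{M,0}$. Its tangent space is $H^0(Y,\sN_\sF)$.
\end{prop}
\begin{proof}
  The tangent space is given by Lemma~\ref{lem:lift}. It is a subspace of the
  finite-dimensional space $H^0(Y,\sN)$.

  Let $B\to A$ be small and $C\to A$ arbitrary. Deformations along $\sF$ over $B$
  and $C$ that agree over $A$ glue to a unique deformation over $B\times_AC$. At
  any point $y$, choose a trivializing element of $G_C$. By Lemma~\ref{lem:lift},
  its image in $G_A$ lifts to a trivializing element of $G_B$. The two define an
  element of $G_{B\times_AC}$, so the glued deformation is along $\sF$.
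  Schlessinger's criterion \cite[Thm.~2.11]{Sch} now gives pro-representability.
  The map from $\widehat{\sO}_{M,0}$ is surjective because the tangent map is
  injective.
\end{proof}

\begin{prop}\label{prop:kappa}
  Let $(P,\fm)$ be the ring of formal, or of convergent, power series on
  $H^0(Y,\sN_\sF)$. Let $\fa\subseteq\fm^2$ be an ideal such that $P/\fa$
  represents $\Def_\sF$ on Artin algebras. Then the following holds.
  \begin{enumerate}
  \item The ideal $\fa$ is generated by the components of an element
    $\kappa\in H^1(Y,\sN_\sF)\otimes\fa$.
  \item There is an ideal $\fa'$ with at most $b$ generators such that
    $\sqrt{\fa'}=\sqrt{\fa}$. In particular, $\fa=0$ if $b=0$.
  \end{enumerate}
\end{prop}
\begin{proof}
  By the Artin--Rees lemma, $\fa\cap\fm^q\subseteq\fm\fa$ for large $q$. Then
  $$
  B:=P/(\fm\fa+\fm^q)\to A:=P/(\fa+\fm^q)
  $$
  is a small extension with kernel $J=\fa/\fm\fa$. The tautological deformation
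  over $A$ has an obstruction $o\in H^1(Y,\sN_\sF)\otimes J$. By functoriality,
  $o$ does not depend on $q$.

  Suppose that a non-zero functional $\lambda$ on $J$ kills $o$. Then the
  deformation lifts to $B_\lambda:=B/\ker\lambda$. We obtain a homomorphism
  $P\to B_\lambda$ that kills $\fa$ and agrees with the natural projection modulo
  $J/\ker\lambda$. The two homomorphisms then agree on $\fm^2\supseteq\fa$. So the
  projection kills $\fa$, which is absurd. Hence the components of $o$ span $J$.
  By Nakayama's lemma, any lifting $\kappa$ of $o$ satisfies (1).

  Let $W$ be the image of $H^1(Y,\sG)$, choose a linear projection
  $\pi:H^1(Y,\sN_\sF)\to W$, and let $\fa'\subseteq\fa$ be generated by the
  components of $\pi(\kappa)$. If the radicals differ, curve selection gives a
  local homomorphism $\gamma:P\to\C[[t]]$ that kills $\fa'$ but not $\fa$. Write
  $\gamma(\kappa)=ct^n+\cdots$ with $c\neq0$. Then $\pi(c)=0$. On the other hand,
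  $\gamma$ defines a deformation along $\sF$ over $\C[t]/(t^n)$. For $q>n$ it
  induces a morphism from $B\to A$ to $\C[t]/(t^{n+1})\to\C[t]/(t^n)$, so the
  obstruction to lifting this deformation is $ct^n$. Lemma~\ref{lem:curv} gives
  $c\in W$, and hence $c=\pi(c)=0$. This is a contradiction.
\end{proof}

\section{Strategy for the proof of Theorem~\ref*{thm:sub}}\label{sec:strategy}

Section~\ref{sec:formal} describes a formal subspace of $M$. The main task is to
show that it is analytic. Artin's theorem does not do this. It approximates formal
solutions of given analytic equations, and we do not yet have such equations.

We obtain them from the fat points of $Y$, that is, the subspaces defined by the
ideals
$$
I_k:=I+\fn^k\subseteq R,\qquad k\geq1.
$$
A deformation along $\sF$ contains a translate of every fat point under the flows
of $\sF$. This suggests the following notion.

\begin{defn}
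  A deformation $\sI_A$ is \emph{approximately along $\sF$} if for every $y\in Y$
  and every $k$ there is an element $g\in G_A$ with
  $g(I_A)\subseteq I_k\otimes A$.
\end{defn}

For a single sufficiently thick fat point, a finite-dimensional space of vector
fields will account for all the relevant translates. The incidence condition then
defines an analytic subgerm of $M$. Since $\sO_{M,0}$ is Noetherian, the
intersection of all these subgerms is analytic. Closedness is used only
afterwards, to remove the word ``approximately''.

\section{Fat points and convergence}\label{sec:fat}

\subsection{Vector fields that almost preserve $Y$}

Fix $y\in Y$, and put
$$
N^k:=\{\nu\in N\mid\nu(I)\subseteq I_k/I\},\qquad
\fe_k:=\{D\in\fg\mid D(I)\subseteq I_k\}.
$$
Evaluation on generators $h_1,\dots,h_q$ of $I$ embeds $N$ into $(R/I)^q$, and
$N/N^k$ into $(R/I_k)^q$. Hence $\fe_k=\fg\cap\rho^{-1}(N^k)$ has finite
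codimension in $\fg$.

\begin{lem}\label{lem:closed}
  If $\sF$ is a sheaf of $\sO_X$-modules, then
  $\rho(\fg)=\bigcap_k(\rho(\fg)+N^k)$. In particular, $\sF$ is closed along $Y$.
\end{lem}
\begin{proof}
  Apply Krull's theorem to the submodule $\rho(\fg)\subseteq(R/I)^q$.
\end{proof}

Every derivation maps $\fn^j$ into $\fn^{j-1}$. Consequently, elements of $\fe_m$
map $I_j$ into $I_{j-1}$ for $j\leq m$. If $\fm_A^\ell=0$ and $j,m>\ell$, this
gives
\begin{align}
  g(\fn^j\otimes A)&\subseteq\fn^{j-\ell}\otimes A
  &&\text{for }g\in G_A,\label{eq:loss1}\\
  e^\xi(I_m\otimes A)&\subseteq I_{m-\ell}\otimes A
  &&\text{for }\xi\in\fe_m\otimes\fm_A.\label{eq:loss2}
\end{align}

The subspace $\fg_0:=\{D\in\fg\mid D(\fn)\subseteq\fn\}$ also has finite
codimension. The images of the decreasing sequence $(\fe_k)$ in $\fg/\fg_0$
therefore stabilize, say for $k\geq k_0(y)$. In other words,
\begin{equation}\label{eq:stab}
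  \fe_k=\fe_m+(\fe_k\cap\fg_0)\quad\text{for all }m\geq k\geq k_0(y).
\end{equation}
Note that the elements of $\fe_k\cap\fg_0$ preserve $I_k$.

Finally, let $0\neq\eps\in\fm_B$ satisfy $\fm_B\eps=0$, and let $\nu\in N$. The
description in Fact~\ref{fact:torsor} shows that
\begin{equation}\label{eq:test}
  \eps\nu+(I\otimes B)\subseteq I_k\otimes B\iff\nu\in N^k.
\end{equation}

\subsection{Construction of the germ $H$}

\begin{prop}\label{prop:H}
  There is a closed subgerm $H\subseteq M$ whose points with values in Artin
  algebras are exactly the deformations that are approximately along $\sF$. Its
  tangent space is $H^0(Y,\overline{\sN}_\sF)$.
\end{prop}
\begin{proof}
  Fix $y\in Y$ and $k\geq k_0(y)$. Choose a complement $V$ to $\fe_k$ in $\fg$,
  and let $\Psi$ be the flow map for a basis of $V$. Pull back generators of the
  ideal of the universal family at $(0,y)$ by the map
  $$
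  V\times M\times X\to M\times X,\qquad(p,s,x)\mapsto(s,\Psi(p,x)),
  $$
  and reduce them modulo $I_k$. This gives elements of
  $\sO_{V\times M,0}\otimes R/I_k$. Their coefficients with respect to a basis of
  $R/I_k$ define a closed subgerm $Z\subseteq V\times M$. By \eqref{eq:lie},
  $$
  Z(A)=\bigl\{(p,\sI_A)\bigm|p\in V\otimes\fm_A,\ e^p(I_A)\subseteq I_k\otimes A\bigr\}.
  $$
  By \eqref{eq:test}, a tangent vector $(p,\nu)$ of $V\times M$ is tangent to $Z$
  if and only if $\nu_y+\rho(p)\in N^k$. If $\nu=0$, this forces
  $p\in V\cap\fe_k=0$. The projection $Z\to M$ is thus injective on Zariski
  tangent spaces, and is therefore a closed embedding of germs. Let $H_{y,k}$ be
  its image, and put
  $$
  H:=\bigcap_{y\in Y}\ \bigcap_{k\geq k_0(y)}H_{y,k}.
  $$
  This subgerm is defined by the sum of the ideals of the $H_{y,k}$ in the
  Noetherian ring $\sO_{M,0}$. Every $A$-valued point of $H$ is approximately
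  along $\sF$.

  Conversely, let $\sI_A$ be approximately along $\sF$, with $\fm_A^\ell=0$. Fix
  $y$, $k$ and $V$ as above, put $m=k+\ell$, and choose $g\in G_A$ with
  $g(I_A)\subseteq I_m\otimes A$. By \eqref{eq:stab} and Lemma~\ref{lem:decomp},
  we can write
  $$
  g=e^\xi e^\eta e^p,\qquad \xi\in\fe_m\otimes\fm_A,\quad
  \eta\in(\fe_k\cap\fg_0)\otimes\fm_A,\quad p\in V\otimes\fm_A.
  $$
  Using \eqref{eq:loss2}, we find
  $$
  e^p(I_A)\subseteq e^{-\eta}e^{-\xi}(I_m\otimes A)\subseteq
  e^{-\eta}(I_k\otimes A)=I_k\otimes A.
  $$
  So $\sI_A$ is a point of every $H_{y,k}$. The assertion on the tangent space
  follows from \eqref{eq:test}.
\end{proof}

\subsection{From approximate to exact triviality}

\begin{prop}\label{prop:exact}
  If $\sF$ is closed along $Y$, then every deformation that is approximately along
  $\sF$ is along $\sF$.
\end{prop}
\begin{proof}
  We use induction on the length of the base. Let $B\to A$ be a small extension
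  with kernel $\C\eps$, and let $\sI_B$ be approximately along $\sF$. By
  induction, its reduction $\sI_A$ is along $\sF$. Work on a small open set
  $U\subseteq Y$. After applying a section of $\exp(\sF\otimes\fm_B)$, we may
  assume that
  $$
  \sI_B=\eps\nu+(\sI\otimes B),\qquad\nu\in\sN(U).
  $$
  By closedness and Lemma~\ref{lem:lift}, it suffices to show that
  $\nu_y\in\rho(\fg)+N^k$ for all $y\in U$ and all $k$.

  Let $\fm_B^\ell=0$, and put $m=k+\ell+\ell^2$. Choose $g\in G_B$ with
  $g(I_B)\subseteq I_m\otimes B$. Let $\bar g$ be its image in $G_A$, and set
  $u=\bar g-1$. Then $u(I\otimes A)\subseteq I_m\otimes A$. Together with
  \eqref{eq:loss1}, this gives
  $$
  u(I_j\otimes A)\subseteq I_{j-\ell}\otimes A\quad\text{for }\ell<j\leq m.
  $$
  Since $u^\ell=0$, the derivation $\log\bar g=u-u^2/2+\cdots$ maps $I$ into
  $I_{k+\ell}\otimes A$. It therefore lies in $\fe_{k+\ell}\otimes\fm_A$. Lift it
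  to $\xi\in\fe_{k+\ell}\otimes\fm_B$. Then $g=e^\xi(1+\eps D)$ for some
  $D\in\fg$, and \eqref{eq:loss2} gives
  $$
  \eps\bigl(\nu_y+\rho(D)\bigr)+(I\otimes B)=(1+\eps D)I_B
  \subseteq e^{-\xi}(I_{k+\ell}\otimes B)\subseteq I_k\otimes B.
  $$
  By \eqref{eq:test}, we have $\nu_y+\rho(D)\in N^k$.
\end{proof}

\section{Flows of coherent subsheaves}\label{sec:flows}

In this section $\sF$ is a coherent $\sO_X$-module. By Lemma~\ref{lem:closed} and
Propositions~\ref{prop:H} and \ref{prop:exact}, the germ $H$ represents the
deformations along $\sF$.

\subsection{Convergent trivializations}

Fix $y\in Y$ and generators $D_1,\dots,D_r$ of $\sF$ near $y$, with flow map
$\Psi$. For a germ $(S,0)$ and a tuple
$a\in(\fm_S\cdot\sO_{S\times X,(0,y)})^r$, put
$$
\psi_a(s,x):=\bigl(s,\Psi(a(s,x),x)\bigr).
$$
This is an automorphism of the germ $(S\times X,(0,y))$ over $S$, and it is the
identity over $0$.

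\begin{lem}\label{lem:psi}
  If $S=\Spec A$ is Artinian, then $\psi_a^*\in G_A$. If $B\to A$ is small and
  $g\in G_B$ lifts $\psi_a^*$, then $g=\psi_{a'}^*$ for a lifting $a'$ of $a$.
\end{lem}
\begin{proof}
  By \eqref{eq:lie}, the automorphism $g(\tau):=\psi_{\tau a}^*$ is given by the
  finite sum
  $$
  g(\tau)h=\sum_n\frac{\tau^n}{n!}\sum_{i_1,\dots,i_n}
  a_{i_1}\cdots a_{i_n}\,D_{i_1}\cdots D_{i_n}h.
  $$
  Hence $\partial_\tau g(\tau)h=\sum_ia_i\,g(\tau)(D_ih)$. This says that
  $\partial_\tau g=g\xi$ with $\xi=\sum_ig(\tau)^{-1}(a_i)D_i$. Since $\fg$ is an
  $R$-module, Fact~\ref{fact:magnus} applies.

  For the second claim, take any lifting $a''$ of $a$. Then
  $g=\psi_{a''}^*+\sum c_iD_i$ with $c_i\in R\otimes J$, and $a'=a''+c$ has the
  required property.
\end{proof}

\begin{prop}\label{prop:conv}
  A deformation $\sY\subseteq S\times X$ of $Y$ over a germ is along $\sF$ if and
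  only if for every $y\in Y$ there is a tuple $a$ such that
  $\sY=\psi_a(S\times Y)$ near $(0,y)$.
\end{prop}
\begin{proof}
  The condition is sufficient by Lemma~\ref{lem:psi}. Conversely, let $\sY$ be
  along $\sF$. Lemmas~\ref{lem:lift} and \ref{lem:psi} give a compatible sequence
  of solutions $a^{(n)}$ over the algebras $\sO_{S,0}/\fm_S^{n+1}$.

  Let $s_j$ be generators of $\fm_S$, and let $h_\lambda$ be generators of the
  ideal of $\sY$ at $(0,y)$. Write the limit of the $a^{(n)}$ as $\sum_js_jc_j$,
  with tuples $c_j$ of formal functions. The $c_j$ solve the analytic equations
  $$
  h_\lambda\Bigl(s,\Psi\bigl(\textstyle\sum_js_jc_j,\,x\bigr)\Bigr)=0
  $$
  in the completion of $\sO_{S\times Y,(0,y)}$. Artin's theorem gives a convergent
  solution. Extending it to $S\times X$, we obtain $a$ with
  $\psi_a(S\times Y)\subseteq\sY$. These two spaces have the same special fiber,
  and the smaller one is flat over $S$. They agree by Nakayama's lemma.
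\end{proof}

\begin{lem}\label{lem:nearby}
  Let $S$ be a neighborhood of $0\in\C^n$, with coordinates $s_j$. Let
  $\psi=\psi_a$, and let $\psi_s$ be its restriction to the fiber over $s$. Let
  $\widetilde{\sF}$ be the $\sO_{S\times X}$-module generated by the $D_i$. The
  following holds on a neighborhood of $(0,y)$.
  \begin{enumerate}
  \item The map $\psi$ preserves $\widetilde{\sF}$, and the fields
    $\xi_j:=(\psi^*)^{-1}\circ\partial_{s_j}\circ\psi^*-\partial_{s_j}$ are
    sections of $\widetilde{\sF}$.
  \item Let $(s,x)$ be a point of the neighborhood, and let $T=\Spec A\subseteq S$
    be an Artinian subspace supported at $s$. Then $(\psi_s^{-1}\circ\psi|_T)^*$
    belongs to the group $G_A$ formed at $x$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The fields $\xi_j$, and the conjugates of the $D_i$ by $\psi^{\pm1}$, are
  $\sO_S$-linear derivations. Identify such a derivation with the tuple of its
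  values on generators of $\fn$. By Lemma~\ref{lem:psi} and \eqref{eq:dexp}, these
  tuples lie in the stalk of $\widetilde{\sF}$ modulo every power of $\fm_S$. By
  Krull's theorem they lie in the stalk itself. The finitely many resulting
  relations hold on a neighborhood. This proves (1). In particular, $\psi_s$
  preserves $\sF$.

  For (2), let $t_j\in\fm_A$ be the images of the coordinates centered at $s$, and
  put $g(\tau):=\psi_{s+\tau t}^*\circ(\psi_s^*)^{-1}$. Then $g(0)=1$ and
  $$
  \partial_\tau g=g\circ\psi_s^*\circ
  \Bigl(\sum_jt_j\,\xi_j(s+\tau t)\Bigr)\circ(\psi_s^*)^{-1}.
  $$
  By (1), Fact~\ref{fact:magnus} applies.
\end{proof}

\subsection{Openness of the universal property}

\begin{prop}\label{prop:open}
  Choose representatives of $H\subseteq M$. For $s\in H$ near $0$, the germ
  $(H,s)$ equals the germ $H_s$ that represents deformations of $Y_s$ along $\sF$.
\end{prop}
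\begin{proof}
  Embed $M$ into a neighborhood $S$ of $0\in\C^n$. Let $\sY$ be the universal
  family over $M$, and let $\fa\subseteq\sO_M$ be the ideal of $H$. For each
  $y\in Y$, Proposition~\ref{prop:conv} gives a tuple $a$ over $H$. Extend it to
  $S$ and put $\psi=\psi_a$. Near $(0,y)$, the family $\sY':=\psi^{-1}(\sY)$
  restricts to $H\times Y$ over $H$.

  Let $s\in H$ be near $0$, let $x\in Y$ be near $y$, and let $T\subseteq M$ be an
  Artinian subspace supported at $s$. Lemma~\ref{lem:nearby} shows that
  \begin{equation}\label{eq:transfer}
    \sY_T\text{ is along $\sF$ at }\psi_s(x)\iff
    \sY'_T\text{ is along $\sF$ at }x.
  \end{equation}
  If $T\subseteq H$, the right-hand side holds trivially. Since $\sY\to M$ is
  proper, finitely many of these charts cover $Y_s$ for all $s$ near $0$. Hence
  $(H,s)\subseteq H_s$.

  For the other inclusion, we produce convenient generators of $\fa$. Let
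  $h_1,\dots,h_q$ generate the ideal $I$ at $y$. Choose
  $r_j\in\fa\cdot\sO_{M\times X,(0,y)}$ such that $h_j+r_j$ vanishes on $\sY'$.
  For each $k$, the tuple $(r_j)$ defines an element
  $$
  \omega_{y,k}\in\fa\otimes W_{y,k},\qquad
  W_{y,k}:=(R/I_k)^q/\Image\rho(\fg).
  $$
  The space $W_{y,k}$ is finite-dimensional.

  Suppose that $T=\Spec B$ is as above, and that $J:=\fa B$ is killed by $\fm_B$.
  By Fact~\ref{fact:torsor}, the ideal of $\sY'_T$ at $y$ is $\nu+(I\otimes B)$,
  where $\nu\in N\otimes J$ sends $h_j$ to the class of $r_j$. By
  Lemmas~\ref{lem:lift} and \ref{lem:closed},
  \begin{equation}\label{eq:omega}
    \sY'_T\text{ is along $\sF$ at }y\iff
    \omega_{y,k}|_T=0\text{ for all }k.
  \end{equation}

  Let $\fb\subseteq\fa_0$ be generated by the components of all the
  $\omega_{y,k}$. Apply \eqref{eq:transfer} and \eqref{eq:omega} with $s=0$ and
  $B=\sO_{M,0}/(\fb+\fm\fa_0+\fm^i)$. It follows that $\sY_T$ is along $\sF$ at
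  every point, so $T\subseteq H$. Thus $\fa_0\subseteq\fb+\fm\fa_0+\fm^i$ for all
  $i$. Krull's theorem and Nakayama's lemma give $\fa_0=\fb$. The components of
  finitely many $\omega_{y,k}$ therefore generate $\fa$ on a neighborhood of $0$.

  Now let $s\in H$ be close to $0$, and let $(O,\fm)$ be the local ring of $H_s$.
  Apply \eqref{eq:transfer} and \eqref{eq:omega}, for these finitely many points
  $y$, to $B=O/(\fm\fa O+\fm^i)$. Since $\sY_T$ is along $\sF$, we get $\fa B=0$.
  As before, this implies $\fa O=0$. In other words, $H_s\subseteq(H,s)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref*{thm:sub}}

Let $H$ be the germ of Proposition~\ref{prop:H}, whose tangent space was computed
there. A deformation along $\sF$ is approximately along $\sF$, and so factors via
$H$. The ring of Proposition~\ref{prop:prorep} is therefore a quotient of
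$\widehat{\sO}_{H,0}$. By Proposition~\ref{prop:kappa} and Krull's height theorem,
it has dimension at least $h^0(Y,\sN_\sF)-b$. If $b=0$, it is a power series ring.
In that case every element of $H^0(Y,\sN_\sF)$ is the initial velocity of a formal
arc in $H$, and by Artin's theorem also of a holomorphic one. This proves (1).

If $\sF$ is closed along $Y$, then $H$ represents $\Def_\sF$ by
Proposition~\ref{prop:exact}. Embed $H$ into its tangent space, and apply
Proposition~\ref{prop:kappa} to the ring of convergent power series. This gives
(2). Item~(3) follows from Propositions~\ref{prop:conv} and \ref{prop:open}. \qed

\subsection{Proof of Theorem~\ref*{thm:maps}}

\subsubsection*{Step 1: Passing to the graph}

Let $\Gamma\subseteq Y\times X$ be the graph of $f$. Let
$\sF'\subseteq T_{Y\times X}$ be the $\sO_{Y\times X}$-module generated by the
fields of $\sF$, acting on the second factor. It is coherent and Lie-closed. The
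conormal sheaf of $\Gamma$ is $f^*\Omega_X$, so that $\sN=T_f$ and
$\sN_{\sF'}=\sF_f$. Let $H_f$ be the germ that Theorem~\ref{thm:sub} attaches to
$\Gamma$ and $\sF'$. Items~(2) and (3) follow at once.

Choose generators of $\sF$ near $f(y)$. They also generate $\sF'$, and
$\psi_a(S\times\Gamma)$ is the graph of
$$
(s,z)\mapsto\Psi\bigl(a(s,z,f(z)),f(z)\bigr).
$$
Any finite list of germs in $\sF$ can be extended to a list of generators.
Proposition~\ref{prop:conv} thus shows that $F$ satisfies
Definition~\ref{def:maps} if and only if its graph is along $\sF'$. This is the
first assertion of Item~(1).

\subsubsection*{Step 2: Velocities}

Let $S$ be the germ of a disk. Write $\widetilde F(t,z)=(t,z,F(t,z))$ and
$\iota(t,z)=(t,z,f(z))$. If $F$ is along $\sF$, then locally
$\widetilde F=\psi_a\circ\iota$. Lemma~\ref{lem:nearby} gives
\begin{equation}\label{eq:ode}
  \partial_t\circ\widetilde F^*=\widetilde F^*\circ(\partial_t+\xi),
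  \qquad\xi=\sum c_iD_i,
\end{equation}
with holomorphic functions $c_i$. Hence $\partial F/\partial t$ is a section of
$\sF_F$.

Conversely, suppose that $\partial F/\partial t$ is a section of $\sF_F$. Then
\eqref{eq:ode} holds locally, with functions $c_i(t,z)$. Let $g$ be the formal
operator solution of $\partial_tg=g\xi$ with $g(0)=1$. Apply
Fact~\ref{fact:magnus} to $\tau\mapsto g(\tau t)$. It shows that $g$ lies in the
group $G_A$ of $\sF'$, for every $A=\C[t]/(t^n)$. The operators $\widetilde F^*$
and $\iota^*\circ g$ satisfy the same formal differential equation and the same
initial condition, so they agree. The ideal of the graph of $F$ over $A$ is
therefore $g^{-1}(\sI_\Gamma\otimes A)$, and the graph is along $\sF'$. \qed

\subsection{Proof of Corollary~\ref*{cor:curves}}

The sheaf $\sF_f\subseteq T_f$ is torsion-free, hence locally free. The subsheaf
$\sI_B\cdot\sF'$ is coherent, and it is Lie-closed because $\sF'$ kills functions
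on $Y$. Its image in $\sN$ is $\sF_f(-B)$. Deformations along this subsheaf are
along $\sF$ and fix $f|_B$. Now apply Theorem~\ref{thm:sub} and Riemann--Roch. \qed

\begin{rem}\label{rem:wording}
  The arXiv version of \cite[Thm.~1.5]{KKL} places the velocity at time $t$ in the
  image of $H^0(Y,F_t^*\sF)$. This has to be read locally on $Y$, as in
  Theorem~\ref{thm:KKL}. Indeed, let $Y\subset\bP^2$ be a line and $Q$ a smooth
  conic. The sheaf $\sF=\sI_Q\cdot T_{\bP^2}(-\log Y)\cong\sO(-1)^{\oplus2}$ is
  Lie-closed, and $\sF_f\cong T_Y(-2)\cong\sO_Y$. So $h^0(\sF_f)=1$ and
  $h^1(\sF_f)=0$, while $H^0(Y,f^*\sF)=0$.
\end{rem}

\section{The role of the hypotheses}\label{sec:hyp}

\subsection{Closedness}

\begin{example}[A divergent space of deformations]\label{ex:div}
  Let $X=\bP^1\times\C^2$, with coordinates $z,u,v$, and let
  $Y=\bP^1\times\{0\}$. Cover $\bP^1$ by $U_0=\{z\neq\infty\}$ and
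  $U_1=\{z\neq0\}$. Let $W_0$ be the span of the polynomials $z^n-(n!)^2$ for
  $n\geq1$, and $W_1$ the span of the $z^{-n}-(n!)^2$. Let $\sF$ be the sheaf of
  vector spaces generated by the following fields:
  \begin{align*}
    &D_0=\partial_u+ze^{zu}\partial_v\ \text{ and }\ W_0\,\partial_v
    &&\text{over }U_0,\\
    &D_1=\partial_u+z^{-1}e^{u/z}\partial_v\ \text{ and }\ W_1\,\partial_v
    &&\text{over }U_1,\\
    &E_n=(z^ne^{zu}-z^{-n}e^{u/z})\,\partial_v,\quad n\geq1,
    &&\text{over }U_0\cap U_1.
  \end{align*}
  The only non-zero brackets among them are $[D_1,D_0]=E_2$ and
  $[D_i,E_n]=E_{n+1}$, so $\sF$ is Lie-closed.

  Put $\sigma=\partial_u+\partial_v$. Then $\rho(D_i)\in\sigma+W_i\partial_v$ and
  $\rho(E_n)\in(W_0+W_1)\partial_v$. Writing $j_i:U_i\to\bP^1$ for the inclusions,
  we obtain
  $$
  \sN_\sF\cong\C_Y\cdot\sigma\ \oplus\ j_{0!}W_0\ \oplus\ j_{1!}W_1.
  $$
  The sheaf $j_{i!}W_i$ is the kernel of the map from the constant sheaf $W_i$ on
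  the sphere to one of its stalks. Its $H^0$ and $H^1$ therefore vanish. Hence
  $H^0(Y,\sN_\sF)=\C\sigma$ and $H^1(Y,\sN_\sF)=0$.

  The germ $M$ is $(\C^2,0)$, parametrizing the curves $\bP^1\times\{(u,v)\}$.
  Suppose that an $A$-valued point $(u,v)$ is along $\sF$. At $z=0$, the stalk of
  $\sF$ is $\C D_0\oplus W_0\partial_v$. Flowing $Y$ along $\alpha D_0+w\partial_v$
  gives
  $$
  u=\alpha\quad\text{and}\quad v=e^{\alpha z}-1+w,\qquad w\in W_0\otimes\fm_A.
  $$
  Apply the functional on $\C[z]$ that sends $z^n$ to $(n!)^2$ for all $n\geq0$.
  It kills $W_0$, and we find
  $$
  v=\sum_{n\geq1}n!\,u^n.
  $$
  A holomorphic arc along $\sF$ satisfies this identity formally. If $u\not\equiv0$,
  we can choose the parameter so that $u=t^m$, and then $v$ diverges. Thus every
  holomorphic arc along $\sF$ is constant. In particular, $\Def_\sF$ is a smooth
  formal curve that is not represented by any analytic subgerm of $M$.
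\end{example}

\subsection{The Lie bracket}

\begin{proof}[Proof of Theorem~\ref{thm:nobracket}]
  Let $(M,0)=(\Hom(Y,X),f)$, with evaluation map $\ev:M\times Y\to X$, and put
  $\sE=\ev^*\sF$. The morphism $\sE\to\ev^*T_X$ is injective on the special fiber,
  and its target is flat over $M$. By \cite[Thm.~22.5]{Mat}, it is injective with
  flat cokernel at all points of $\{0\}\times Y$. So $\sE$ is flat over $M$ there,
  and
  $$
  \fm^n\sE/\fm^{n+1}\sE\cong\sF_f\otimes\fm^n/\fm^{n+1}.
  $$
  Since $H^1(Y,\sF_f)=0$, the section $\sigma$ extends to a compatible sequence of
  sections of the sheaves $\sE/\fm^n\sE$. By Grauert's comparison theorem
  \cite[Ch.~III, \S3]{BS}, the inverse limit of the spaces $H^0(\sE/\fm^n\sE)$ is
  the completion of the stalk of the direct image of $\sE$. After shrinking $M$,
  we can therefore extend $\sigma$ to $\tilde\sigma\in H^0(M\times Y,\sE)$.

  The image of $\tilde\sigma$ in $\ev^*T_X$ defines a morphism
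  $\Spec\C[\eps]/(\eps^2)\times M\times Y\to X$. By the universal property of $M$,
  it is induced by a vector field on $M$. Let $\gamma$ be the integral curve of
  this field through $0$. The deformation $F=\ev\circ(\gamma\times\mathrm{id})$
  has velocity $(\gamma\times\mathrm{id})^*\tilde\sigma$, as required.
\end{proof}

\begin{example}[Injectivity is needed]\label{ex:bracket}
  Let $X\to\bP^1$ be glued from two copies of $\C^3$ by
  $$
  z'=1/z,\qquad u'=u,\qquad v'=z^2v+zu^2.
  $$
  Let $f$ be the inclusion of $Y=\{u=v=0\}\cong\bP^1$, and let
  $\sigma=\partial_u|_Y$. The sheaf
  $\sF=\{D\in T_X\mid D|_Y\in\sO_Y\cdot\sigma\}$ is coherent, with
  $\sF_f\cong\sO_Y$. In particular, $H^1(Y,\sF_f)=0$.

  Suppose that some deformation of $f$ has initial velocity $\sigma$. After
  reparametrizing $Y$, it is a family of sections of $X\to\bP^1$. Its
  $u$-coordinate is constant on $Y$, say $u(t)=t+\cdots$. Comparing coefficients
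  of $z$ in
  $$
  v'(t,1/z)-z^2v(t,z)=z\,u(t)^2
  $$
  gives $u(t)^2=0$, a contradiction. So $\sigma$ is not effective at all.
\end{example}

\end{document}
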